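# Analytic no-go results for quantized scalar fields at the throat of a zero-tidal wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static wormhole stays open only if the matter at its throat satisfies the Morris-Thorne conditions. Recent numerical work on the zero-tidal wormhole of radius $b_0$ found only two narrow intervals of the mass $m$ in which the vacuum of a scalar field fails these conditions for every coupling $\xi$. In this paper we treat the problem analytically and without approximation. We show that such intervals depend on the Hadamard length, because the tensor used contains terms that renormalize the cosmological and Newton constants. Once these terms are absorbed, the no-go regime is unbounded. For every $\xi\le1/6$, every mass and every temperature, the throat carries radial pressure instead of tension, provided the Weyl-squared coupling is renormalized at a scale of at least $\max(m,1/b_0)$. In the DeWitt-Schwinger prescription, the vacuum fails the conditions for every real $\xi$ whenever $mb_0\ge10$.

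## I. INTRODUCTION

Morris and Thorne [1] showed that a traversable throat needs a radial tension that is positive and exceeds the energy density. Since quantum fields can violate the classical energy conditions, it is natural to ask whether their stress-energy tensor has this form.

The question was first studied with analytic approximations [2,3] and in a model with an infinitely short throat [4]. For the zero-tidal wormhole, Taylor, Hiscock and Anderson [2] computed the leading term of the large-mass expansion and found that it fails the conditions for every $\xi$. They gave no error bound, and the expansion does not apply to light fields.

S. Jiang and J. Jiang [5] recently computed the full vacuum tensor at the throat numerically, using Hadamard renormalization and the mode-sum method of Levi and Ori [6]. They found three regions of the $(m,\xi)$ plane in which the conditions hold. The only masses excluded for all $\xi$ were $mb_0\in(0.0805,0.1400)\cup(1.2910,1.3002)$. S. Jiang and Zhang [7] extended the computation to thermal states with $\xi=0$, and found that the conditions hold at low temperature for $0.209<mb_0<0.652$.

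A renormalized stress-energy tensor is defined only up to local conserved tensors [8,9]. This freedom matters here because one of them, the Einstein tensor, itself satisfies the Morris-Thorne conditions. The prescription of Refs. [5,7] retains a multiple of it, and also gives the Minkowski vacuum a nonzero stress.

In this paper we absorb these two terms into the gravitational constants and bound the exact tensor that remains. For $\xi\le1/6$, which includes minimal and conformal coupling, we exclude all masses and temperatures under a stated condition on the renormalization scale. For arbitrary $\xi$ we exclude the half-line $mb_0\ge10$ in the vacuum, and obtain explicit error bounds for the formulas of Ref. [2]. We use Euclidean mode sums as in Ref. [10], together with moment recursions and positivity in the spirit of Refs. [11,12].

Section II fixes the geometry. Section III specifies the renormalization and expresses the tensor at the throat through convergent series. Section IV bounds these series and tests the Morris-Thorne conditions. Section V summarizes the results and their limits.

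## II. THE ZERO-TIDAL WORMHOLE AND THE MORRIS-THORNE CONDITIONS

In this section we introduce coordinates that cover both sides of the throat. We set $b_0=1$ and $r=\cosh^2(x/2)$, with $x\in\mathbb R$. The metric is

$$ds^2=-dt^2+\frac{dr^2}{1-1/r}+r^2d\Omega^2=-dt^2+r^2(dx^2+d\Omega^2).\tag{1}$$

The throat lies at $x=0$, and the proper distance obeys $d\ell=r\,dx$. The scalar curvature vanishes, while $G_{tt}=0$ and $G_{\ell\ell}=-r^{-3}$.

The Morris-Thorne conditions are

$$\tau=-T_{\ell\ell}\big|_{x=0}>0,\qquad \eta=-(T_{tt}+T_{\ell\ell})\big|_{x=0}>0.\tag{2}$$

A term $cG_{ab}$ in $T_{ab}$ adds $c$ to both $\tau$ and $\eta$.

## III. QUANTUM FIELD THEORY ON THE WORMHOLE

In this section we fix the renormalization and derive exact expressions for $\tau$ and $\eta$. Since $R=0$, the field equation $(\Box-m^2)\phi=0$ does not contain $\xi$, and

$$T_{ab}=\phi_{;a}\phi_{;b}-\tfrac12g_{ab}(\phi_{;c}\phi^{;c}+m^2\phi^2)+\xi(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\phi^2.\tag{3}$$

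We take $m>0$. The massless case is understood as the limit $m\to0$.

**Renormalization.** When $R=0$, the renormalization freedom consists of multiples of $g_{ab}$, $G_{ab}$ and the Bach tensor [8,9]. These renormalize the cosmological constant, Newton's constant and the Weyl-squared coupling. The DeWitt-Schwinger prescription [13] fixes all three so that the vacuum tensor vanishes as $m\to\infty$.

We fix the first two in this way and keep the third free. As in Ref. [10], we do so by replacing $\log m$ with $\log\mu$ in the mass-independent logarithmic counterterm. We call the result $T^{(\mu)}_{ab}$. The choice $\mu=m$ is the DeWitt-Schwinger prescription.

The Hadamard prescription [9] subtracts $\log(\sigma/\lambda^2)$, where $\sigma$ is half the squared geodesic distance and $\lambda$ is an arbitrary length. The DeWitt-Schwinger counterterms contain instead $\log(m^2\sigma/2)+2\gamma$, with $\gamma$ Euler's constant. Apart from the logarithm, the fourth-order terms of the two prescriptions can differ only by a multiple of $g_{ab}$ times the second heat coefficient. This difference vanishes because both tensors are conserved. Thus the Hadamard tensor is $T^{(\mu)}_{ab}$ plus multiples of $g_{ab}$ and $G_{ab}$, with $\mu=\sqrt2e^{-\gamma}/\lambda$. The counterterms of Refs. [5,7] have $\lambda=1$, so that $\mu\approx0.794$.

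**Mode sums.** For Euclidean frequency $\omega$ and angular momentum $l$, put

$$k=\kappa^2=\omega^2+m^2,\qquad \nu=l+\tfrac12,\qquad L=l(l+1),\qquad E=L+k.$$

The radial functions are $r^{-1/2}v(x)$, where

$$v''=Uv,\qquad U=\nu^2+kr^2.\tag{4}$$

Let $v$ be the solution that decays as $x\to\infty$ and has $v(0)=1$, and define $y=-v'(0)$. By reflection symmetry, the Green function of Eq. (4) is $v(x)v(-x')/(2y)$ for $x>0>x'$. At the throat it equals $1/(2y)$, and its mixed derivative equals $-y/2$.

Inserting this into Eq. (3), we find that the unrenormalized $\langle\phi^2\rangle$, $\tau$ and $\eta$ follow by applying $\frac1{4\pi}\int\frac{d\omega}{2\pi}\sum_l\nu$ to

$$\frac1y,\qquad \frac12\Big(y+\frac Ey\Big)+\frac\xi y,\qquad y+\frac{\omega^2}y+2\xi\Big(\frac{E+1/2}y-y\Big),\tag{5}$$

respectively. At temperature $T$, the integral $\int d\omega/2\pi$ becomes $T\sum_{\omega\in2\pi T\mathbb Z}$, and the counterterms are unchanged.

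Each sum over $l$ is formally $\int_0^\infty ds\,e^{-ks}$ times a coincidence limit built from the spatial heat kernel. In three dimensions, the small-$s$ expansion of that limit has only half-integer powers. We denote the finite part of the integral by $\sum'$. It is determined by two properties:

- Its second $k$-derivative is the termwise differentiated sum, which converges.
- Its large-$\kappa$ expansion contains only odd powers of $\kappa$.

The DeWitt-Schwinger subtraction removes the terms with at most four derivatives of the metric. In the integrands of $\tau$ and $\eta$, these are the terms of degree $\ge-1$ in $(\omega,m)$.

**A telescoping subtraction.** Let $a_n=\sqrt{n^2+k}$, and define

$$y_*=\tfrac12(a_l+a_{l+1}),\quad \theta=a_{l+1}-a_l=\frac\nu{y_*},\quad \Pi=a_la_{l+1}=\sqrt{E^2+k},\quad \zeta=1-\theta^2.$$

Direct calculation gives

$$\zeta=2(\Pi-E)=\frac{4k}{4E+\zeta},\qquad y_*^2=E+\frac{1+\zeta}4,\qquad \frac k\Pi=\zeta-\frac{\zeta^2}{4\Pi}.\tag{6}$$

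Put $J_l=\theta\zeta^2/\Pi$ and $f(y)=\frac12[y+(E+\frac13)/y]$. Let $\Delta$ denote the difference between $n=l+1$ and $n=l$. Equation (6) yields

$$\frac\nu{y_*}=\Delta a_n,\qquad \nu f(y_*)=\Delta\Big(\frac{a_n^3}3-\frac{n^2}{24a_n}\Big)-\frac{J_l}{96},$$

$$2\nu\Big(\frac{E+1/2}{y_*}-y_*\Big)=\frac12\Delta\Big(a_n+\frac k{a_n}\Big)-\frac{J_l}8.$$

With $h=1/y-1/y_*$ and $J=\sum_lJ_l$, we define

$$\begin{aligned}
A&=\sum_l\nu h,\\
S&=-\frac J{96}+\frac12\sum_l\nu h\,(E+\tfrac13-yy_*),\\
Q&=-\frac J8+2\sum_l\nu h\,(E+\tfrac12+yy_*).
\end{aligned}\tag{7}$$

The bounds of Section IV show that these series converge, and that $A\sim1/(160\kappa^3)$, $S\sim-1/(480\kappa)$ and $Q=O(\kappa^{-3})$. The boundary terms at $n=\infty$ vanish after two $k$-derivatives. The two properties of $\sum'$ therefore give

$${\sum}'\frac\nu y=A-\kappa,\qquad {\sum}'\nu f(y)=S-\frac{\kappa^3}3,\qquad 2{\sum}'\nu\Big(\frac{E+1/2}y-y\Big)=Q-\kappa.\tag{8}$$

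In the vacuum we obtain

$$4\pi^2\tau=\int_0^\infty\! d\omega\Big[S+\frac1{480\kappa}+\Big(\xi-\frac16\Big)A\Big]-\frac1{480}\log\frac\mu m,\tag{9}$$

$$4\pi^2\eta=\int_0^\infty\! d\omega\Big[S+\frac1{480\kappa}+\frac A{12}+\omega^2\Big(A-\frac1{160\kappa^3}\Big)+\Big(\xi-\frac14\Big)Q\Big]+\frac1{240}\log\frac\mu m.\tag{10}$$

In particular, $2\tau+\eta$ does not depend on $\mu$.

## IV. BOUNDS ON THE STRESS-ENERGY TENSOR AND THE MORRIS-THORNE CONDITIONS

In this section we first bound $y$ for every mode. We then determine the signs of $A$ and $S$, and apply them to all masses and temperatures. Finally we treat heavy fields with arbitrary coupling and return to the Hadamard prescription. We write $z=k/E$ and $\epsilon=1/E$. Note that $0<\zeta\le z\le1$.

### A. Bounds on the modes

For any function $g$, Eq. (4) implies

$$\big[g(v'^2-Uv^2)-g'vv'+\tfrac12g''v^2\big]'=\big(\tfrac12g'''-2Ug'-U'g\big)v^2.$$

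Let $u=r-1$, so that $u'^2=u(1+u)$. Define the positive moments $M_n=\int_0^\infty u^nv^2\,du$, which are finite because $v$ decays exponentially in $r$. Write $y^2=E+(1+\beta)/4$. Integrating the identity over $x>0$ with $g=1,u,\dots,u^4$ gives

$$\begin{aligned}
\beta&=8k(M_0+M_1),\\
\tfrac12&=4EM_0+12kM_1+8kM_2,\\
3M_0&=(8E-6)M_1+20kM_2+12kM_3,\\
15M_1&=12(E-2)M_2+28kM_3+16kM_4,\\
42M_2&=(16E-60)M_3+36kM_4+20kM_5.
\end{aligned}\tag{11}$$

With $p=kM_2/M_1$ and $q=kM_3/M_1$, the first three lines become

$$\beta=\frac{4k}{4E+\chi},\qquad \chi=\frac{36k-12E+24p}{8E-3+20p+12q}.\tag{12}$$

Comparison with Eq. (6) gives

$$\zeta-\beta=\frac{4k(\chi-\zeta)}{(4E+\zeta)(4E+\chi)},\tag{13}$$

which increases with $\chi$.

For $l\ge1$ we have $E-2\ge k$ and $\epsilon\le(1-z)/2$. The fourth line of Eq. (11) then gives $12p+28q\le15$. Put $n=36k-12E\le24E$. If $n\le0$, then $\chi\ge n/(8E-3)$. If $n\ge0$, then $\chi\ge n/(8E+12)$, because

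$$(n+24p)(8E+12)-n(8E-3+20p+12q)\ge n(15-12p-12q)\ge0.$$

Equation (12) also gives $\chi<3$ directly. Hence, for $l\ge1$,

$$3>\chi\ge\begin{cases}-\frac{24}{13}(1-3z),&z\le\frac13,\\[2pt] \dfrac{6(3z-1)}{7-3z}\ge\max\big(3z-1,\ 4z-\tfrac32\big),&z\ge\frac13.\end{cases}\tag{14}$$

For $l=0$, the function $w=\sqrt r\,v$ obeys $w_{\ell\ell}=(k+\frac12r^{-3})w$. Thus $-w_\ell\ge\kappa w$, and $-w_u\ge\kappa w$ because $du\le d\ell$. The moments $\bar M_n=M_n+M_{n+1}=\int u^nw^2du$ therefore satisfy $2\kappa\bar M_n\le n\bar M_{n-1}$. Equation (11) gives $\chi=8k\bar M_1/\bar M_0$ and $3\bar M_0\le8k\bar M_1+12k\bar M_2$. It follows that

$$\frac{6\kappa}{2\kappa+3}\le\chi\le4\kappa\qquad(l=0).\tag{15}$$

### B. Positivity of $A$

We show that

$$A(\kappa)\ge0\quad\text{for all }\kappa>0.\tag{16}$$

Define

$$X=\frac4k(E+z)^2(\zeta-\beta)=\frac{(\chi-\zeta)(1+z\epsilon)^2}{(1+\zeta\epsilon/4)(1+\chi\epsilon/4)}.$$

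We claim that $X\ge c_l(2z-1)$, with the constants $c_l$ below. In each case we replace $\chi$ by its lower bound.

- For $l\ge1$ and $z>1/2$, we have $X\ge3z-\frac32$. For $\frac13\le z\le\frac12$, we have $z\epsilon\le\frac18$, so $X\ge(\frac98)^2(2z-1)$. In both cases we take $c_l=3/2$.
- For $l\ge1$ and $z<1/3$, the bound $\epsilon\le\frac12$ gives
$$-X\le\frac{(24-59z)(1+z/2)^2}{10+9z}\le\frac{12}5(1-2z).$$
We take $c_l=12/5$.
- For $l=0$, we have $z=1$ and $\zeta=2\kappa/(\kappa+a_1)$. With $t=\kappa/a_1<1$, and using $4k+6\kappa+3\le\frac{33}5a_1^2$,
$$X\ge\frac{8a_1^4\,[1+3\kappa/(a_1+1)]}{(\kappa+a_1)^2(4k+6\kappa+3)}\ge\frac{40}{33}\,\frac{1+3t/2}{(1+t)^2}\ge\frac{25}{33}.$$
We take $c_0=25/33$.

Convexity gives $h\ge(\zeta-\beta)/(8y_*^3)$. Therefore

$$A\ge\frac k{32}\sum_l\frac{c_l}{y_*^3}N_l,\qquad N_l=\frac{\nu(2z-1)}{(E+z)^2}=\frac12\Delta\frac{n^2}{a_n^4}.$$

The $N_l$ sum to zero, and $N_l>0$ exactly when $z>1/2$. It thus suffices to show that the weight $c_l/y_*^3$ of any mode with $z>1/2$ is at least that of any mode with $z<1/2$.

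Since $E+\frac14\le y_*^2\le E+\frac12$, the ratio of the larger $y_*^2$ to the smaller has the following lower bounds.

| | $\frac13\le z<\frac12$, so $E\ge\max(k+2,2k)$ | $z<\frac13$, so $E\ge\max(k+2,3k)$ |
|---|---|---|
| $l=0$ | $17/10$ | $13/6$ |
| $l\ge1$, $z>\frac12$, so $k>2$ and $E<2k$ | $1$ | $25/18$ |

The required inequalities are

$$\tfrac{25}{33}\big(\tfrac{17}{10}\big)^{3/2}>\tfrac32,\qquad \tfrac{25}{33}\big(\tfrac{13}6\big)^{3/2}>\tfrac{12}5,\qquad \tfrac32\big(\tfrac{25}{18}\big)^{3/2}>\tfrac{12}5.$$

All three hold, which proves Eq. (16).

### C. An upper bound on $S$

We show that

$$S(\kappa)<-\frac1{480}\min\Big(4\kappa,\frac1\kappa\Big)\quad\text{for all }\kappa>0.\tag{17}$$

First we evaluate $J$. By Eq. (6), $J_l=4\theta\zeta+4k\Delta(1/a_n)$. Using $\zeta=2(\Pi-E)$ and summing by parts,

$$\sum_{l<N}\theta\zeta=2\kappa(1+2k)+12\sum_{n=1}^{N-1}na_n+6Na_N-4a_N^3-2a_N.$$

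The Abel-Plana formula then gives

$$J=96\int_0^\infty\frac{t\,\big[\kappa-\sqrt{(k-t^2)_+}\big]}{e^{2\pi t}-1}\,dt.$$

For $s\ge0$, the quantity $1-\sqrt{(1-s)_+}-s/2-s^2/8$ lies between $-s^3/14$ and $3s^3/8$. Hence

$$-\frac1{70\kappa^5}\le J-\frac1{5\kappa}-\frac1{42\kappa^3}\le\frac3{40\kappa^5}.\tag{18}$$

Next, $S=-J/96+\sum_lD_l$ with $D_l=\nu[f(y)-f(y_*)]$. Convexity of $f$ gives

$$D_l\le\frac{\nu(\beta-\frac13)(\beta-\zeta)}{32y^2(y+y_*)}.\tag{19}$$

For $l\ge1$, we have $(\beta-\frac13)(\beta-\zeta)\le\epsilon\min(\frac1{48},\frac z4)$. Only two cases need checking.

- If both factors are negative, $\chi<3$ gives $\zeta-\beta\le\frac34\beta\epsilon$. The product is then at most $\frac34\beta(\frac13-\beta)\epsilon$, with $\beta<z$.
- If both are positive, Eq. (14) forces $\frac13<z<\frac12$ and $\beta\le z$. Then $\beta-\zeta\le z^2\epsilon/4$, and the product is at most $\epsilon/96$.

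We now use $y^2,y_*^2\ge\nu^2+k$. We also use $\sum_{l\ge1}1/L=1$ and the convexity bound $2\nu E^{-5/2}\le\int_{E-\nu}^{E+\nu}t^{-5/2}dt$. These give

$$\sum_{l\ge1}D_l\le\min\Big(\frac{(k+1/2)^{-3/2}}{9216},\ \frac k{1152}\Big).\tag{20}$$

For $l=0$, Section IV B and Eq. (15) give

$$\frac\kappa{1+\kappa}\le\beta<\zeta\le\frac{2\kappa}{1+\kappa},\qquad J_0=\frac\kappa{2y_*^3a_1}=\frac{4\kappa(a_1-\kappa)^3}{a_1}.$$

*The range $\kappa\ge1/2$.* Here $\beta\ge1/3$ for $l=0$, so $D_0\le0$. It suffices to prove

$$J>\frac1{5\kappa}+\frac{(k+1/2)^{-3/2}}{96}.$$

For $\kappa\ge0.9$, this follows from Eq. (18) and $\frac1{42}-\frac1{70k}>\frac1{96}(1+\frac1{2k})^{-3/2}$. The left side of the last inequality is linear in $1/k$ and the right side is convex. It holds at $1/k=0$ and at $k=0.81$, and therefore in between.

For $0.5\le\kappa\le0.9$, the function $\log(\kappa J_0)$ is concave in $\operatorname{arsinh}\kappa$, and $\kappa J_0>0.211$ at both ends. On the other hand, $\frac15+\frac\kappa{96}(k+\frac12)^{-3/2}<0.209$ for all $\kappa$.

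*The range $\kappa\le1/2$.* For $l=0$ we have $y_*^2\le(1+\kappa)y^2$ and $a_1^2\le1+\kappa$. Equation (19) gives

$$D_0\le\frac{\kappa(1-2\kappa)}{384(1+\kappa)^2y^3}\le\Big(\frac12-\kappa\Big)\frac{J_0}{96}.$$

The function $(\frac12+\kappa)J_0/\kappa$ decreases on this range and exceeds $0.844$ at $\kappa=1/2$. With Eq. (20),

$$S\le-\frac{0.844\,\kappa}{96}+\frac\kappa{2304}<-\frac\kappa{120}.$$

This completes the proof of Eq. (17).

### D. All masses and temperatures

Let $\xi\le1/6$. By Eqs. (5) and (8), the integrand of $\tau$ before subtraction is $-\kappa^3/3+(\frac16-\xi)(\kappa-A)+S$. We bound $S$ by an elementary function $b(\kappa)$.

For $m\ge1/2$, we take $b=-1/(480\kappa)$. For $m<1/2$, we take $c\ge1/5$ and

$$b=-\frac{k\,(1+3t/2)}{480(k+c)^{3/2}},\qquad t=\frac c{k+c}.$$

In both cases $S<b$ for $\kappa\ge m$. In the second case this follows from Eq. (17) together with

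$$(1-t)^{3/2}(1+\tfrac32t)\le1,\qquad t\sqrt{1-t}\,(1+\tfrac32t)<\tfrac45.$$

The part $S-b-(\frac16-\xi)A$ of the integrand is negative and of order $\kappa^{-3}$ at infinity. It therefore contributes negatively at every temperature.

The remaining part, $-\kappa^3/3+(\frac16-\xi)\kappa+b$, is the finite part of $\int_0^\infty ds\,e^{-ks}W(s)$, where

$$W(s)=-\frac1{480\sqrt{\pi s}}\Big[\frac{120}{s^2}+\frac{240(\frac16-\xi)}s+(1+cs-2c^2s^2)e^{-cs}\Big].$$

The case $m\ge1/2$ corresponds to $c=0$. By Poisson summation, the thermal correction from this part is

$$\frac1{4\pi}\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-m^2s}\,W(s)\sum_{j\ge1}e^{-j^2/(4sT^2)}.$$

It is nonpositive whenever $W\le0$. That condition holds in three cases:

- $c=0$;
- $c=3/10$, since $2c^2s^4e^{-cs}\le512e^{-4}/c^2<120$;
- $c=1/5$ and $\xi\le0$, since $2c^2s^3e^{-cs}\le54e^{-3}/c<40$.

At $T=0$ no condition on $W$ is needed. In all these cases,

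$$4\pi^2\tau<\int_0^\infty d\omega\Big[b+\frac1{480\sqrt{\omega^2+\mu^2}}\Big]=\frac1{480}\log\frac{\mu_*}\mu.$$

For $m\ge1/2$, we have $\mu_*=m$. For $m<1/2$,

$$\log\mu_*=\tfrac12\log(c/t_0)-\tfrac12t_0+t_0^2,\qquad t_0=\frac c{m^2+c}.$$

This is convex in $t_0$, and comparing the endpoints gives $\mu_*\le\sqrt{ec}$. That is below $0.91$ for $c=3/10$ and below $0.74$ for $c=1/5$, uniformly as $m\to0$. We have proved the following.

**Result 1.** *Let $\xi\le1/6$ and $T\ge0$. The tensor $T^{(\mu)}_{ab}$ has $\tau<0$, and so fails the Morris-Thorne conditions, if*

- *$m\ge1/2$ and $\mu\ge m$, or*
- *$0\le m<1/2$ and $\mu\ge1$.*

*In the second case, $\mu\ge3/4$ suffices when $T=0$ or $\xi\le0$.*

The value $\mu\approx0.794$ of Refs. [5,7] lies in this range for $m\le0.79$. Removing the $g_{ab}$ and $G_{ab}$ terms alone therefore eliminates the entire thermal region of Ref. [7]. It also eliminates every point of the regions of Ref. [5] with $m\le0.79$ and $\xi\le1/6$.

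### E. Heavy fields with arbitrary coupling

Let $k\ge100$, so that $\epsilon\le1/100$ for every $l$. We write $O_*(X)$ for a quantity whose absolute value is at most $X$.

The last line of Eq. (11) gives $M_3/M_2\le2.73\epsilon$ and $(28kM_3+16kM_4)/M_2\le76.4$. The fourth line then gives

$$p=\tfrac54z+O_*(5.5z\epsilon),\qquad 0\le q\le3.5z\epsilon,\qquad |\mathcal D-8E|\le23,$$

where $\mathcal D$ is the denominator of $\chi$ in Eq. (12). Put $\chi_0=\frac32(3z-1)$ and $\chi_1=-\frac9{16}(1-18z+25z^2)$. Then

$$\chi-\chi_0-\epsilon\chi_1=\frac{(54-90z)(p-\frac54z)-12\chi_0q-\epsilon\chi_1(\mathcal D-8E)}{\mathcal D}=O_*(54\epsilon^2).$$

Here we used $|z(54-90z)|\le36$, $|\chi_0|\le3$ and $|\chi_1|\le9/2$. We also have

$$\zeta=z-\tfrac14z^2\epsilon+O_*(\epsilon^2/8),\qquad \beta=z+O_*(0.8\epsilon),\qquad yy_*=E+\tfrac{1+z}4+O_*(0.2\epsilon).$$

By the mean value theorem, $h=(\zeta-\beta)/(8Y^{3/2})$ for some $Y$ between $y^2$ and $y_*^2$. Equation (13) turns this into

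$$h=\frac{z\epsilon^{5/2}}{32}(\chi-\zeta)\Big[1-\tfrac74z\epsilon+O_*(4\epsilon^2)\Big].$$

With $H=(7z-3)/2$, it follows that

$$\begin{aligned}
h&=\frac{z\epsilon^{5/2}}{32}\Big[H+\epsilon\,\frac{-9+204z-319z^2}{16}+O_*(70\epsilon^2)\Big],\\
2h(E+\tfrac12+yy_*)&=\frac{z\epsilon^{3/2}}8\Big[H+\epsilon\,\frac{-9+111z-156z^2}8+O_*(75\epsilon^2)\Big],\\
\tfrac12h(E+\tfrac12-yy_*)&=\frac{z\epsilon^{5/2}}{256}\big[(1-z)H+O_*(11\epsilon)\big].
\end{aligned}\tag{21}$$

To sum these, we apply the midpoint Euler-Maclaurin formula to $g(\nu)=2\nu e^{-t\nu^2}$. Its remainder is at most $\frac1{384}\int_0^\infty|g^{(4)}|\,d\nu$. The Cauchy-Schwarz inequality for the fifth Hermite polynomial bounds this by $\frac t{384}\sqrt{960\pi}$. Thus

$$\sum_l2\nu e^{-t\nu^2}=\frac1t+\frac1{12}+O_*(0.144\,t).$$

We take the Laplace transform with $E=\nu^2+k-\frac14$ and expand about $k$. For $1<s+j\le13/2$, the result is

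$$\sum_l\nu z^j\epsilon^s=\kappa^{-2s}\Big[\frac k{2(s+j-1)}+\frac16+O_*\Big(\frac{s+j}{10k}\Big)\Big].$$

Applying this to each monomial in Eq. (21), and using Eq. (18), we find

$$\begin{aligned}
A&=\frac1{160\kappa^3}-\frac1{224\kappa^5}+O_*(0.4\,\kappa^{-7}),\\
Q&=-\frac1{80\kappa^3}+O_*(1.75\,\kappa^{-5}),\\
S+\frac A{12}&=-\frac1{480\kappa}-\frac1{6720\kappa^3}+O_*(0.0075\,\kappa^{-5}).
\end{aligned}\tag{22}$$

The three error constants are upper bounds for $(2.1+1.5+7.9)/32$, $(1.6+1.3+10.9)/8+0.01$ and $(0.05+1.6)/256+0.0008$. The terms in parentheses come from the successive orders in Eq. (21), and the added terms come from $J$.

We insert Eq. (22) into Eqs. (9) and (10), and write $\delta=\xi-\frac14$. For $m\ge10$,

$$4\pi^2\tau=-\frac1{6720m^2}+O_*\Big(\frac{0.005}{m^4}\Big)+\delta\Big[\frac1{160m^2}+O_*\Big(\frac{0.006}{m^4}\Big)\Big]-\frac1{480}\log\frac\mu m,\tag{23}$$

$$4\pi^2\eta=-\frac{11}{6720m^2}+O_*\Big(\frac{0.06}{m^4}\Big)+\delta\Big[-\frac1{80m^2}+O_*\Big(\frac{1.17}{m^4}\Big)\Big]+\frac1{240}\log\frac\mu m.\tag{24}$$

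For $\mu=m$, the leading terms are

$$\tau\simeq\frac{84\xi-23}{53760\pi^2m^2},\qquad \eta\simeq\frac{20-168\xi}{53760\pi^2m^2}.$$

They agree with Eqs. (10) and (11) of Ref. [2], which is an independent check of our formulas.

For $m\ge10$, each error in Eqs. (23) and (24) is smaller than the term it follows. Thus, for $\mu=m$, we have $\tau<0$ when $\delta\le0$ and $\eta<0$ when $\delta\ge0$. Moreover, for every $\mu$,

$$4\pi^2(2\tau+\eta)\le-\frac{13}{6720m^2}+\frac{0.07+1.19|\delta|}{m^4},$$

which is negative when $|\delta|\le m^2/1000$. We have proved the following.

**Result 2.** *Let $m\ge10$. In the DeWitt-Schwinger prescription, the vacuum fails the Morris-Thorne conditions for every real $\xi$. If $|\xi-\frac14|\le m^2/1000$, it fails them for every $\mu$.*

### F. The exclusion intervals of the Hadamard prescription

The Hadamard tensor is affine in $\xi$, with slope $(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\langle\phi^2\rangle$ [9]. Since $R=0$, its $\langle\phi^2\rangle$ differs from the DeWitt-Schwinger value by a constant, namely its value in the Minkowski vacuum:

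$$\frac{m^2}{8\pi^2}\log\frac m{m_c},\qquad m_c=\frac{\sqrt2\,e^{1/2-\gamma}}\lambda.$$

In the Hadamard prescription, the vacuum therefore has

$$4\pi^2\partial_\xi\tau=\int_0^\infty\!A\,d\omega+\frac{m^2}2\log\frac m{m_c},\qquad 4\pi^2\partial_\xi\eta=\int_0^\infty\!Q\,d\omega+\frac{m^2}2\log\frac m{m_c}.$$

If the two slopes have the same sign, conditions (2) hold for all sufficiently large $|\xi|$ of that sign. For $m\ge10$, Eq. (22) bounds both integrals in absolute value by $1/(40m^2)$. This gives our last result.

**Result 3.** *In the Hadamard prescription, for any $m>0$ and all sufficiently large or small $\lambda$, the vacuum satisfies the Morris-Thorne conditions for some $\xi$. A mass $m\ge10$ can be excluded only if $|\log(m/m_c)|\le1/(20m^4)$.*

No mass is therefore excluded independently of $\lambda$. For $\lambda=1$ we have $m_c\approx1.309$, within 1.5% of the second interval of Ref. [5]. This mass lies outside the range of the quantitative bound, so we record the agreement only as an observation.

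## V. CONCLUSIONS

We have bounded the exact renormalized stress-energy tensor of a scalar field at the throat of the zero-tidal wormhole. In the Hadamard prescription, which masses are excluded depends on an arbitrary length, through a term that renormalizes Newton's constant.

With the cosmological and Newton constants renormalized, two unbounded no-go regimes replace the narrow intervals of Ref. [5]. The first contains all masses and temperatures for $\xi\le1/6$, whenever $\mu\ge\max(m,1/b_0)$. The second contains all couplings for $mb_0\ge10$, in the DeWitt-Schwinger vacuum. For these heavy fields, the failure is independent of the Weyl-squared coupling when $|\xi-\frac14|\le(mb_0)^2/1000$.

The results do not cover the whole parameter space. For $mb_0<10$, we have not decided the case $\xi>1/6$, or values of $\mu$ below those of Result 1. The latter include the DeWitt-Schwinger choice $\mu=m$ when $mb_0<1/2$. Results 2 and 3 concern the vacuum only, and the geometry is held fixed throughout.
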